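\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Moments of recurrence times for Markov chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Aurzada, D\"oring, Ortgiese and Scheutzow (2011) determined the functions $f$ for which
a finite $f$-moment of the return time passes from one state of an irreducible recurrent
Markov chain to all others: they are the submultiplicative functions of subexponential
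growth. We give a short, self-contained proof of their theorem. Once $f$ is averaged over
a geometric delay, the usual restart inequality for first moments applies to $f$-moments,
and it bounds every hitting time directly. The converse follows from one chain on the
non-negative integers.
\end{abstract}

\section{Introduction}

It has been known since Kolmogorov~\cite{Kol36} that the states of an irreducible
recurrent Markov chain either all have a finite mean return time or all have an infinite
one. The analogue for integer moments is stated by Hodges and Rosenblatt~\cite{HR53}, who
attribute the proof to Chung and Snow. Chung~\cite{Chung54} proved it for all powers
$n^p$, $p>0$, and asked which property of the powers is responsible
\cite[p.~70]{Chung67}. Aurzada, D\"oring, Ortgiese and Scheutzow~\cite{ADOS11} answered
this question completely. The purpose of this note is to simplify their proof.

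Related bounds on regeneration times occur in the theory of subgeometric ergodicity, see
\cite{NT83} and \cite[Sect.~2]{DGM08}. The rate functions used there are comparable to
functions $r$ for which $\frac1n\log r(n)$ decreases to zero. No such regularity is
assumed below.

We need some notation. All chains are time-homogeneous, irreducible and recurrent, with
discrete time and a finite or countable state space. For a chain $(X_n)$ started in $i$,
put $T_{ij}:=\min\{n\geq 1: X_n=j\}$. Let $\N=\{1,2,\dots\}$, and let $\cF$ be the set of
non-decreasing, unbounded functions $f:\N\to(0,\infty)$. A function $f\in\cF$ belongs to
\begin{itemize}
\item $\cG$ if, in every chain, $\E f(T_{ii})<\infty$ for one state $i$ forces
$\E f(T_{jj})<\infty$ for all states $j$;
\item $\cH$ if, in every chain, $\E f(T_{ij})+\E f(T_{ji})<\infty$ for one pair of
(possibly equal) states $i,j$ forces $\E f(T_{k\ell})<\infty$ for all states $k,\ell$.
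\end{itemize}

\begin{theorem}[\cite{ADOS11}]\label{thm:main}
For $f\in\cF$, each of the following statements implies the other two:
\begin{itemize}
\item[(a)] $f\in\cH$;
\item[(b)] $f\in\cG$;
\item[(c)] $f$ is submultiplicative and subexponential, that is,
  \begin{itemize}
  \item[(i)] for some $K>0$, $f(x+y)\leq Kf(x)f(y)$ for all $x,y\in\N$, and
  \item[(ii)] $\limsup_{n\to\infty}\frac1n\log f(n)=0$.
  \end{itemize}
\end{itemize}
\end{theorem}

Since $f\geq f(1)>0$, the root test shows that (ii) is equivalent to
\begin{equation}\label{eq:series}
\sum_{n\geq1}s^n f(n)<\infty\qquad\text{for all } s\in(0,1).
\end{equation}
In other words, all geometric random variables have a finite $f$-moment. We use (ii) only
in this form.

The main simplification concerns $(c)\Rightarrow(a)$. In~\cite{ADOS11}, a hitting time is
written as a geometric sum of conditioned excursions, the exponential growth rate of the
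$f$-moments of the partial sums is shown to vanish, and $T_{k\ell}$ is then assembled from
three hitting times that are estimated separately. We need none of these steps. We follow
instead the textbook argument for first moments: if an attempt of duration $S$ fails on an
event $A$ and is then repeated, the time $R$ to success satisfies
$\E R\leq \E S+\P(A)\,\E R$. The new ingredient is an explicit majorant of $f$ for which
such an inequality holds, with a coefficient that is still smaller than one.

Changing a weight is a familiar device in other settings. Gr\"ochenig and Leinert
\cite[Lemma~8]{GL06} replace a log-concave weight by equivalent weights that tend to one,
and Berger, K\"uhn and Schilling~\cite{BKS21} mollify submultiplicative functions to study
moments of L\'evy processes. The two bounds in our Lemma~\ref{lem:delay} play the roles of
the estimates for long and for short excursions in~\cite{ADOS11}. For the converse, we keep
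the idea of the two counterexamples in~\cite{ADOS11} and obtain both from a single, simpler
chain.

The note is organized as follows. Section~\ref{sec:ctoa} establishes $(c)\Rightarrow(a)$
and Section~\ref{sec:btoc} establishes $(b)\Rightarrow(c)$. The remaining implication
$(a)\Rightarrow(b)$ is the case $i=j$, $k=\ell$ of the definition of $\cH$.

\section{Proof of $(c)\Rightarrow(a)$}\label{sec:ctoa}

We first construct the majorant. Up to a constant factor it is $x\mapsto\E f(x+G)$, where
$G$ is a geometric random variable.

\begin{lemma}\label{lem:delay}
Let $f\in\cF$ satisfy (c) and let $s\in(0,1)$. For integers $x\geq0$ and $y\geq1$, define
\[
g(x):=\sum_{n\geq1}s^{n-1}f(x+n),\qquad w_s(y):=\min\{Kf(y),\,s^{-y}\}.
\]
Then $g$ is finite and non-decreasing, $g\geq f$ on $\N$, and
\begin{equation}\label{eq:shift}
g(x+y)\leq w_s(y)\,g(x).
\end{equation}
\end{lemma}

\begin{proof}
Applying (i) to each term gives $g(x+y)\leq Kf(y)g(x)$, and shifting the index gives
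\[
g(x+y)=s^{-y}\sum_{n>y}s^{n-1}f(x+n)\leq s^{-y}g(x).
\]
This proves \eqref{eq:shift}. By \eqref{eq:series} we have $g(0)<\infty$, so $g$ is finite
by \eqref{eq:shift}. The other two claims hold because $f$ is non-decreasing.
\end{proof}

With this lemma, we can treat an arbitrary pair of states at once.

\begin{proof}[Proof of $(c)\Rightarrow(a)$ in Theorem~\ref{thm:main}]
Suppose that $\E f(T_{ij})$ and $\E f(T_{ji})$ are finite, and fix states $k,\ell$. Start
the chain in $i$, and let $R$ be the time it takes to visit $k$ and afterwards $\ell$:
\[
R:=\min\{n: X_n=\ell \text{ and } X_t=k \text{ for some } 1\leq t<n\}.
\]
Then $R$ is almost surely finite and is the sum of $T_{ik}$ and a copy of $T_{k\ell}$. So
it is enough to show that $\E f(R)<\infty$.

Choose $m$ with $\P(R>m)<1$, and let $S$ be the time at which the chain completes its
$m$-th round trip $i\to j\to i$. By the strong Markov property, $S$ is a sum of $2m$
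independent copies of $T_{ij}$ or $T_{ji}$, so (i) yields $\E f(S)<\infty$. Since
$S\geq m$, the event $A:=\{R>S\}$ has $\P(A)<1$. Now $w_s(S)\leq Kf(S)$ and
$\lim_{s\uparrow1}w_s(S)\leq1$. By dominated convergence we can therefore fix $s\in(0,1)$
such that
\[
\rho:=\E[w_s(S)\ind_A]<1.
\]
Let $g$ be the function of Lemma~\ref{lem:delay} for this $s$.

Define $R'$ in the same way as $R$, but for the chain $(X_{S+n})_{n\geq0}$. As $X_S=i$, the
strong Markov property shows that $R'$ has the law of $R$ and is independent of
$(S,\ind_A)$. We have $R\leq S$ on $A^c$ and $R\leq S+R'$ on $A$. Hence, by
\eqref{eq:shift}, for every $N\in\N$,
\[
g(R\wedge N)\leq g\big(S+\ind_A\,(R'\wedge N)\big)
\leq w_s(S)\,g(0)+w_s(S)\ind_A\,g(R'\wedge N).
\]
Taking expectations, we arrive at the restart inequality
\[
\E g(R\wedge N)\leq Kg(0)\,\E f(S)+\rho\,\E g(R\wedge N).
\]
Since $\E g(R\wedge N)\leq g(N)<\infty$, we may subtract the last term. Letting
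$N\to\infty$, we conclude by monotone convergence that
\[
\E f(T_{k\ell})\leq\E f(R)\leq\E g(R)\leq\frac{Kg(0)\,\E f(S)}{1-\rho}<\infty.\qedhere
\]
\end{proof}

The following example, which is not needed for the proof, shows the effect of the delay in
Chung's case.

\begin{example}
For $f(x)=x^p$, the smallest $w$ such that $f(x+y)\leq w(y)f(x)$ on $\N$ is
$w(y)=(1+y)^p\geq2^p$. Here a deterministic delay $d$ already helps: the function
$g(x)=(x+d)^p$ satisfies the same inequality with $w(y)=(1+y/d)^p$, which tends to one as
$d\to\infty$. The geometric delay achieves this for every $f$ satisfying (c).
\end{example}

\section{Proof of $(b)\Rightarrow(c)$}\label{sec:btoc}

Both parts of (c) will be read off from the next lemma. Its proof uses the standard chain
with a prescribed return time distribution (cf.~\cite{YK39}), with one state added.

\begin{lemma}\label{lem:test}
Let $f\in\cG$, and let $\mu$ be a measure on $\N$ with $\mu(\N)<1$ and
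$\sum_n\mu(n)f(n)<\infty$. Then
\begin{equation}\label{eq:test}
\sum_{m\geq1}\ \sum_{n_1,\dots,n_m\in\N}\mu(n_1)\cdots\mu(n_m)\,f(n_1+\dots+n_m)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $q:=1-\mu(\N)>0$. Consider the chain on $\{0,1,2,\dots\}$ that jumps from $1$ to
$n\geq1$ with probability $\mu(n)$, jumps from $1$ to $0$ with probability $q$, and moves
from every other state one step towards $1$. Restricted to the states that can be reached
from $1$, it is irreducible and recurrent.

A jump from $1$ to $n\geq1$ begins an excursion of length $n$ that avoids $0$. Thus
$\E f(T_{11})=qf(2)+\sum_n\mu(n)f(n)<\infty$, and $f\in\cG$ gives $\E f(T_{00})<\infty$.
Started in $0$, the chain moves to $1$, makes excursions of lengths $n_1,\dots,n_m$ that
avoid $0$, and then jumps back to $0$, with probability $q\,\mu(n_1)\cdots\mu(n_m)$. These
events are disjoint, and on each of them $T_{00}=2+n_1+\dots+n_m$. So the sum in
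\eqref{eq:test} is at most $\E f(T_{00})/q$.
\end{proof}

It remains to choose $\mu$. We write $\delta_n$ for the unit mass at $n$.

\begin{proof}[Proof of $(b)\Rightarrow(c)$ in Theorem~\ref{thm:main}]
Let $f\in\cG$. For $\mu=s\delta_1$ with $s\in(0,1)$, the bound \eqref{eq:test} is exactly
\eqref{eq:series}. This proves (ii).

If (i) fails, then for each $r\in\N$ there are $x_r,y_r\in\N$ with
$f(x_r+y_r)\geq4^rf(x_r)f(y_r)$. Put $c:=f(1)/3$ and
\[
\mu:=c\sum_{r\geq1}2^{-r}\Big(\frac{\delta_{x_r}}{f(x_r)}+\frac{\delta_{y_r}}{f(y_r)}\Big).
\]
Then $\mu(\N)\leq2/3$ and $\sum_n\mu(n)f(n)=2c$, so Lemma~\ref{lem:test} applies. Expand
the product $\mu\otimes\mu$ and keep only the terms $\delta_{x_r}\otimes\delta_{y_r}$; this
does not require the points to be distinct. It follows that the term $m=2$ in
\eqref{eq:test} is at least
\[
c^2\sum_{r\geq1}\frac{f(x_r+y_r)}{4^rf(x_r)f(y_r)}=\infty,
\]
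a contradiction. This proves (i).
\end{proof}

\end{document}
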